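\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\pto}{\xrightarrow{\Pp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\Pb}{\overline\Phi}

\title{When does memory let the deepest drawdown be the longest?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the deepest drawdown in a long record be the longest one when losses have light tails? For independent returns it cannot. We answer the question for stationary Gaussian returns with positive mean and a regularly decaying covariance $r$. The probability that the two episodes coincide tends to zero if and only if Berman's condition $r(j)\log j\to0$ holds. Under this condition, the duration of the deepest episode divided by the longest duration converges in probability to a constant $\rho_H\in(0,1)$ that depends only on the Hurst index $H\in(0,1]$. For $H<1$, the deepest episode up to time $N$ has duration rank $N^{1-\rho_H^{2-2H}+o_{\Pp}(1)}$. When Berman's condition fails, there is a sequence of horizons along which the coincidence probability stays away from both zero and one, and the duration ratio charges every subinterval of $(0,1)$. For $r(j)=c(\log(e+j))^{-\beta}$, the two episodes separate if $\beta>1$, and they coincide with probability bounded below at all large horizons if $\beta\le1$.
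\end{abstract}

\section{Introduction}

A track record is often summarized by its largest fall from a peak and by its longest wait for a new peak. Whether these two numbers describe the same event depends on how large losses arise. Wu~\cite{Wu} studied this question for iid returns with positive mean and found that the loss tail decides it in the two classical cases. With a finite exponential moment, the deepest and longest episodes are eventually different. With a regularly varying loss tail, they agree with probability tending to one. For iid Gaussian returns, the deepest episode lasts asymptotically half as long as the longest.

Those results use the fact that the walk starts afresh at each recovery. When returns are serially dependent, the episodes are no longer independent, and a run of losses carries information about the recovery that follows it. We determine the effect of this dependence for stationary Gaussian returns. The marginal tail is then always light, so any change in the answer is due to memory.

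For fractional Brownian motion with drift, the largest depth over a long horizon was studied by Zeevi and Glynn~\cite{ZG} and by H\"usler and Piterbarg~\cite{HP}, in the language of storage processes. Bai and Liu~\cite{BL} obtained its tail at a fixed horizon. Landolfi~\cite{Lan} compares depths and recovery times under long memory by simulation, extending the Brownian analysis of Rej, Seager and Bouchaud~\cite{RSB}.

Durations correspond to busy periods. Norros~\cite{Nor} expressed the cost of a long fractional Brownian busy period as a variational problem, and Mandjes, Mannersalo, Norros and van Uitert~\cite{MMNU} identified its minimizer. Dieker~\cite{Die} proved conditional limit theorems for a high level and for a long busy period when the variance is regularly varying with index $2H<2$. These works condition on one rare event, and they contain the two optimal shapes that appear below when $H<1$. They do not compare ranks within a sample, and they exclude the index $H=1$, where the transition takes place.

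Let $r$ be the covariance of the returns. Among the episodes completed by time $N$, write $L_N^*$ for the longest duration, $L_{I_N}$ for the duration of the deepest episode, and $R_N$ for its duration rank. Under the regularity assumptions of Section~\ref{sec:model}, our main result is
\[
 \Pp(R_N=1)\longrightarrow0
 \quad\Longleftrightarrow\quad
 r(j)\log j\longrightarrow0 .
\]
The condition on the right is the one under which Berman~\cite{Ber} showed that the maximum of a stationary Gaussian sequence behaves as in the iid case. Mittal and Ylvisaker~\cite{MY} described that maximum when the condition fails.

Under Berman's condition we prove that $L_{I_N}/L_N^*\pto\rho_H<1$. The constant does not depend on the drift, the volatility or the short-range correlations, and $\rho_{1/2}=1/2$ recovers the Gaussian example of~\cite{Wu}. When the condition fails, the ratio has no deterministic limit. Along a sequence of horizons, it equals one with probability bounded below, and it also falls in any given subinterval of $(0,1)$ with probability bounded below. Light tails alone therefore do not separate the two rankings.

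To prove separation, we find the maximum of each linear functional of the losses over a moving window, in the spirit of the Erd\H{o}s--R\'enyi law~\cite{ER}. Logarithmic estimates are too crude near the threshold, because the costs of the competing shapes differ by an amount that may diverge arbitrarily slowly. Differentiating the maximum with respect to the functional then gives the shape of an extreme episode.

To prove coincidence, we regard block averages as a branching random walk with varying variance, as in~\cite{FZ}. The comparison with a tree follows~\cite{BZ}, and the idea of averaging increments of the expected maximum over scales comes from~\cite{BDZ}. This produces a block whose ordinary fluctuations are comparable to the largest drawdown in the whole record. A Cameron--Martin shift of bounded cost can then give the dominant drawdowns a prescribed shape.

Section~\ref{sec:model} introduces the ranks and the covariance classes. Section~\ref{sec:results} states the results and gives examples. Sections~\ref{sec:weak} and~\ref{sec:strong} contain the proofs on the two sides of the threshold.

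\section{Model and drawdown ranks}\label{sec:model}

\subsection{Episodes within a horizon}
Let $X_1,X_2,\ldots$ be a stationary Gaussian sequence with mean $\mu>0$ and covariance $r(j)=\Cov(X_1,X_{1+|j|})$. Put
\[
 S_j=\sum_{i\le j}X_i,\qquad V(j)=\Var S_j,\qquad
 Z_j=-S_j,\qquad D_j=Z_j-\min_{0\le i\le j}Z_i .
\]
An \emph{episode} is an integer interval $[i,i']$, $i'\ge i+2$, such that the drawdown $D$ vanishes at both ends and is positive in between. Its duration is $i'-i$, and its depth is the maximum of $D$ on it.

We rank the episodes with $i'\le N$ by depth and by duration, with ties resolved in favour of the earlier episode. The deepest is denoted by $I_N$, its duration by $L_{I_N}$, and its position in the duration ranking by $R_N$. The largest duration is $L_N^*$. If no episode is complete, these quantities take arbitrary fixed values.

\subsection{Covariance classes and the common mode}
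We assume that one of the following two regularity conditions holds.
\begin{itemize}
\item[(P)] \emph{Polynomial decay.} The variance $V$ is regularly varying with index $2H\in(0,2)$, and $r(j)=O(j^{-p})$ for some $p>0$.
\item[(S)] \emph{Slow decay.} The covariance is convex on $\{0,1,\ldots\}$, and for large $j$,
\[
 r(j)=F(\log j),\qquad F(x)=\int_x^\infty s(y)\,dy,
\]
where $s$ is positive and continuous, $xs(x)$ is nonincreasing, and $s(x+1)/s(x)\to1$. In this case we set $H=1$.
\end{itemize}
Class (P) contains iid returns, invertible ARMA and stationary ARFIMA models, and fractional Gaussian noise. Class (S) contains covariances that decay like $\exp(-(\log j)^\gamma)$ with $0<\gamma<1$, like $(\log j)^{-\beta}$ with $\beta>0$, or like $1/\log\log j$. Berman's condition is
\begin{equation}\tag{B}\label{B}
 r(j)\log j\longrightarrow0 .
\end{equation}
It always holds under (P).

Under (S), the sequence $(r(j)-r(N'))^+$ is nonnegative, convex and eventually zero, so it is a covariance by P\'olya's criterion. As in~\cite{MY}, for any horizon $N'$ we may therefore write
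\begin{equation}\label{eq:mode}
 X_j=m-Y_j\quad(j\le N'),\qquad m=\mu+w\zeta,\qquad w^2=r(N').
\end{equation}
Here $\zeta$ is standard normal, and $Y$ is an independent centred Gaussian sequence with covariance $r(j)-w^2$ at these lags.

\begin{lemma}\label{lem:cov}
Assume \textup{(S)} and put $\sigma_\ell^2=s(\log\ell)$. Then $\sigma_\ell$ is slowly varying and $\sigma_\ell^2=o(r(\ell))$. As $\ell\to\infty$,
\begin{align}
 r(j)-r(\ell)&=\sigma_\ell^2\bigl(\log(\ell/j)+o(1)\bigr)
   &&\text{locally uniformly in }j/\ell\in(0,\infty),\label{eq:log}\\
 0\le r(j)-r(\ell)&\le C\sigma_\ell^2\bigl(\ell/(1+j)\bigr)^{1/4}
   &&(0\le j\le\ell),\label{eq:near}\\
 0\le r(j)-r(j+1)&\le\sigma_\ell^2/j &&(j\ge\ell).\label{eq:far}
\end{align}
In particular, $V(\ell)\sim\ell^2r(\ell)$. Condition \eqref{B} is equivalent to $x^2s(x)\to0$, and it implies $s(x)/F(x)^2\to\infty$.
\end{lemma}
\begin{proof}
Monotonicity gives $s(x+K)\sim s(x)$ for every $K$. This is the slow variation, and $F(x)\ge Ks(x+K)$ gives $s=o(F)$. The three displays follow from $r(j)-r(\ell)=\int_j^\ell s(\log t)\,dt/t$, Potter's bound and the monotonicity of $s$. For bounded $j$ in \eqref{eq:near}, use $\sigma_\ell^2\ell^{1/4}\to\infty$. Summing \eqref{eq:near} gives the asymptotics of $V$.

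The inequality $xs(x)\le2F(x/2)$ shows that \eqref{B} implies $x^2s(x)\to0$, and integration gives the converse. Finally, assume \eqref{B}, fix $\eta>0$ and put $y=\eta/F(x)$. For large $x$ we have $y>x$ and $F(y)\le F(x)/2$. Thus $ys(x)\ge F(x)/2$, that is, $s(x)/F(x)^2\ge1/(2\eta)$.
\end{proof}

\section{The threshold and two ranking laws}\label{sec:results}

\begin{theorem}[Memory threshold]\label{thm:main}
Under \textup{(P)} or \textup{(S)}, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $\Pp(R_N=1)\to0$;
\item[\textup{(b)}] $L_{I_N}/L_N^*$ converges in probability to a constant;
\item[\textup{(c)}] $r(j)\log j\to0$;
\item[\textup{(d)}] $\Pp(S_j<0)$ decays faster than every power of $j$.
\end{itemize}
\end{theorem}

Since $-\log\Pp(S_j<0)\sim\mu^2j^2/(2V(j))$, conditions (c) and (d) both hold under (P), and they are equivalent under (S) by Lemma~\ref{lem:cov}. The remaining implications follow from Theorems~\ref{thm:weak} and~\ref{thm:strong} below.

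\subsection{Memory below the threshold}
For a compactly supported step function $\psi$, write $\bar\psi=\int\psi$ and define
\[
 Q(\psi)=\begin{cases}
 \Var\int\psi\,dB_H,&H<1,\\[3pt]
 -\iint\psi(t)\psi(t')\log|t-t'|\,dt\,dt'-\tfrac32\bar\psi^2,&H=1,
 \end{cases}
\]
where $B_H$ is standard fractional Brownian motion. Thus $Q(\ind_{(0,t]})$ equals $t^{2H}$ or $-t^2\log t$, respectively. We use the same letter for the associated bilinear form. Let $\cM_b$ be the set of nonincreasing step probability densities on $(0,b]$, and put
\[
 q_H=\inf_{\psi\in\cM_1}Q(\psi).
\]
For $H<1$ this is the dual of the variational problem in~\cite{Nor,MMNU}. Let $x_H$ be the unique root in $(1,\infty)$ of
\begin{equation}\label{eq:xH}
 \begin{cases}
 1+x^{2H}-(x-1)^{2H}=2Hx,&H<1,\\
 x^2\log x-(x-1)^2\log(x-1)=x,&H=1.
 \end{cases}
\end{equation}
Set
\[
 \rho_H=x_H\bigl(H^2/q_H\bigr)^{1/(2-2H)}\quad(H<1),
 \qquad \rho_1=x_1e^{-1-q_1}.
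\]

\begin{theorem}[Rank separation]\label{thm:weak}
Assume \textup{(P)}, or assume \textup{(S)} and \eqref{B}. Then $0<\rho_H<1$ and
\[
 \frac{L_{I_N}}{L_N^*}\pto\rho_H,\qquad R_N\pto\infty .
\]
For fixed $k$, the same limits hold for each of the $k$ deepest episodes. In particular, with probability tending to one none of them is among the $k$ longest. Under \textup{(P)},
\begin{equation}\label{eq:Pscales}
 \frac{\log R_N}{\log N}\pto1-\rho_H^{2-2H},\qquad
 \frac{\mu^2(L_N^*)^2}{2V(L_N^*)\log N}\pto q_H .
\end{equation}
Under \textup{(S)} and \eqref{B}, $r(L_N^*)\log N\pto\mu^2/2$.
\end{theorem}

\subsection{Memory at and above the threshold}

\begin{theorem}[Rank coincidence]\label{thm:strong}
Assume \textup{(S)} and suppose that \eqref{B} fails. There is a sequence of horizons $N\to\infty$ along which
\[
 \liminf\Pp(R_N=1)>0
 \qquad\text{and}\qquad
 \liminf\Pp\Bigl(\frac{L_{I_N}}{L_N^*}\in J\Bigr)>0
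\]
for every nonempty open interval $J\subset(0,1)$. If $s$ is regularly varying and $\liminf r(j)\log j>0$, both statements hold along all integers $N$.
\end{theorem}

The conclusion holds for every $\mu>0$, however large the drift is compared with the volatility.

\subsection{Examples}

\paragraph{Example 1 (Short memory).}
For an invertible Gaussian ARMA model, $H=1/2$ and $Q(\psi)=\int\psi^2$. Hence $q_{1/2}=1$ and $x_{1/2}=2$. The duration ratio tends to $1/2$ and $R_N=N^{1/2+o_{\Pp}(1)}$, as found in~\cite{Wu} for iid returns.

\paragraph{Example 2 (Fractional Gaussian noise).}
If $V(j)=\sigma^2j^{2H}$, the longest drawdown lasts
\[
 (1+o_{\Pp}(1))\bigl(2q_H\sigma^2\mu^{-2}\log N\bigr)^{1/(2-2H)}
\]
periods. The deepest lasts asymptotically a fraction $\rho_H$ of this time.

\paragraph{Example 3 (Logarithmic decay).}
Let $r(j)=c(\log(e+j))^{-\beta}$ with $c,\beta>0$. If $\beta>1$, the duration ratio tends to $\rho_1$, whatever $\beta$, $c$ and $\mu$ are. Here $x_1=1.696\ldots$, and $\log4-\frac32\le q_1\le0$ by \eqref{eq:cap} below, so $0.62<\rho_1<0.70$. If $\beta\le1$, then
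\[
 0<\liminf_{N\to\infty}\Pp(R_N=1)\le\limsup_{N\to\infty}\Pp(R_N=1)<1 .
\]

\section{Proofs below the threshold}\label{sec:weak}

In this section the assumptions of Theorem~\ref{thm:weak} are in force. We write $n=\log N$, denote the standard normal tail by $\Pb$, and abbreviate ``with probability tending to one'' to ``whp''.

\subsection{Maxima of linear functionals}
Under (S), use \eqref{eq:mode} with $N'=2N$ and condition on $\zeta$. Under (P), put $w=0$, $m=\mu$ and $Y_j=\mu-X_j$. By dominated convergence, it suffices to treat the walk
\[
 Z_j=\sum_{i\le j}(Y_i-m),\qquad j\le2N,
\]
with deterministic $m=m_N\to\mu$. Its variance is $V_N(j)=V(j)-w^2j^2$.

Define $u(j)$ by $\Pb(u(j))=j/N$. Let $\ell$ be the largest integer $j\le\sqrt N$ with $u(j)\sqrt{V_N(j)}\ge mj$, and put $u=u(\ell)$ and $v=V_N(\ell)/\ell^2$. Every sufficiently large fixed $j$ eventually satisfies the inequality, so $\ell\to\infty$. Since $V(j)/j^2=o(1/\log j)$ and $u^2\le2n$, we have $\log\ell=o(n)$, and hence $u^2\sim2n$.

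The inequality fails at $\ell+1$. Passing from $\ell$ to $\ell+1$ changes $\sqrt{V_N}$ by $O(1)$ and $u(\cdot)$ by $O(1/\ell)$. Therefore
\begin{equation}\label{eq:balance}
 u\sqrt{V_N(\ell)}=m\ell+O(u).
\end{equation}
Under (S), Lemma~\ref{lem:cov} gives $v=r(\ell)-w^2+(\frac32+o(1))\sigma_\ell^2$. In both cases $V_N(\ell)\to\infty$, so $v\sim\mu^2/(2n)$. Under (S) we have $w^2=o(1/n)$, and thus also $r(\ell)\sim v$. Set
\[
 h=\begin{cases}m\ell&\text{under (P)},\\ m\ell\sigma_\ell^2/(2v)&\text{under (S)},\end{cases}
 \qquad \theta=\frac{uh}{\sqrt{V_N(\ell)}},\qquad z(t)=\frac{Z_{\lfloor\ell t\rfloor}}h .
\]
Then $u=o(h)$. Moreover $\theta\to\infty$. Indeed, $\theta\sim u^2$ under (P), while under (S) we have $\theta\sim\mu^2\sigma_\ell^2/(2r(\ell)^2)$, which diverges by Lemma~\ref{lem:cov}.

For $\psi=\sum_{i\le p}c_i\ind_{(a_i,b_i]}$ with $\bar\psi>0$, define
\[
 \langle\psi,z\rangle=\sum_{i\le p}c_i\bigl(z(b_i)-z(a_i)\bigr),\qquad
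 g(\psi)=\begin{cases}\sqrt{Q(\psi)}-\bar\psi,&H<1,\\ Q(\psi)/\bar\psi,&H=1.\end{cases}
\]
The function $g$ is translation invariant and positively homogeneous. If $\psi$ is supported in an interval of length $K$, then
\begin{equation}\label{eq:cap}
 Q(\psi)\ge\kappa_K\bar\psi^2,\qquad
 \kappa_K>0\ \ (H<1),\qquad \kappa_K=\log(4/K)-\tfrac32\ \ (H=1).
\end{equation}
For $H<1$, $Q(\psi)$ is a multiple of $\int|\hat\psi(\xi)|^2|\xi|^{1-2H}d\xi$, and \eqref{eq:cap} follows from Cauchy--Schwarz on pairing $\psi$ with a smooth cutoff equal to one on the interval. For $H=1$, it expresses the facts that the interval has logarithmic capacity $K/4$ and that signed densities of mass zero have nonnegative logarithmic energy~\cite{Lnd}.

Fix $K\ge1$ and coefficients $c_1,\ldots,c_p$. Let $\Psi_N$ be the family of functions $\psi$ with these coefficients such that $\bar\psi\ge1/K$ and all endpoints lie in some interval $[a,a+K]$ with $0\le a\le N/\ell$.

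\begin{proposition}\label{prop:linear}
Let $\eta>0$.
\begin{itemize}
\item[\textup{(i)}] There is a constant $C$ such that, whp, $z(b)-z(a)\le C(b-a+1/\ell)^{H/3}$ for all $0\le a\le b\le2N/\ell$ with $b-a\le1/2$.
\item[\textup{(ii)}] Whp, $\langle\psi,z\rangle\le g(\psi)+\eta$ for all $\psi\in\Psi_N$.
\item[\textup{(iii)}] If $\psi$ is fixed, supported in $[0,K]$, and $\bar\psi>0$, then the number of integers $0\le j\le N/(2\ell)$ with $\langle\psi(\cdot-j),z\rangle\ge g(\psi)-\eta$ tends to infinity in probability.
\end{itemize}
\end{proposition}
\begin{proof}
Uniformly over $\Psi_N$,
\[
 \frac{\Var\sum_j\psi(j/\ell)Y_j}{V_N(\ell)}=
 \begin{cases}Q(\psi)+o(1)&\text{under (P)},\\
 \bar\psi^2+(Q(\psi)+o(1))\sigma_\ell^2/v&\text{under (S)}.\end{cases}
\]
The first line is the uniform convergence theorem for $V$. The second follows from \eqref{eq:log} and \eqref{eq:near}; the rounding error $O(1/\ell)$ is $o(\sigma_\ell^2/v)$. Let $\xi_\psi$ be $\sum_j\psi(j/\ell)Y_j$ divided by its standard deviation. Since $\sigma_\ell^2/v\to0$ under (S), equation \eqref{eq:balance} gives, in both cases and uniformly over $\Psi_N$,
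\begin{equation}\label{eq:rep}
 \langle\psi,z\rangle=g(\psi)+o(1)+c_{N,\psi}\,\frac{u(\xi_\psi-u)}\theta,
 \qquad0<c_{N,\psi}\le C .
\end{equation}
We also use
\begin{equation}\label{eq:tail}
 \Pb(u+y/u)\le e^{-y}\ell/N,\qquad y\ge0 .
\end{equation}

(i) Consider a dyadic block of integer length $t=\tau\ell\le\ell$. We claim that
\[
 \sqrt{V_N(t)/V_N(\ell)}\le C\tau^{H/2},\qquad
 u\sqrt{V_N(t)}-mt\le Ch\tau^{H/2}.
\]
Under (P) this is Potter's bound. Under (S) it follows from \eqref{eq:balance} and the estimate $V_N(t)/t^2\le v+C\sigma_\ell^2\tau^{-1/4}$, a consequence of \eqref{eq:near}.

Apply \eqref{eq:tail} with $y=\theta+2\log(1/\tau)$ to each of the at most $2N/t$ blocks of length $t$, and sum over dyadic $t$. Outside an event of probability $4e^{-\theta}$, the increment of $Z/h$ over each such block is at most $C\tau^{H/2}(1+y/\theta)\le C'\tau^{H/3}$. Every integer interval is a disjoint union of dyadic blocks, at most two of each length. This proves (i).

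(ii) Round the endpoints of $\psi$ to a grid $\delta\mathbb Z$. Shrink the intervals with $c_i>0$, dropping those that become empty, and enlarge the intervals with $c_i<0$. Call the result $\tilde\psi$. By (i) and the continuity of $g$ in the endpoints, a small fixed $\delta$ gives, whp,
\begin{equation}\label{eq:round}
 \langle\psi,z\rangle\le\langle\tilde\psi,z\rangle+\eta/3,\qquad
 g(\tilde\psi)\le g(\psi)+\eta/3
 \qquad(\psi\in\Psi_N).
\end{equation}
There are $O(N/\ell)$ rounded functions. By \eqref{eq:rep} and \eqref{eq:tail}, the probability that one of them has $\langle\tilde\psi,z\rangle>g(\tilde\psi)+\eta/3$ is $O(e^{-c\theta})$.

(iii) The variables $\xi_j=\xi_{\psi(\cdot-j)}$ form a stationary sequence. Let $\varrho_d$ be its correlation at lag $d$.

Under (P), keep only indices spaced $N^\delta$ apart and split them into any fixed number of groups of equal size. Their correlations tend to zero uniformly, because $\ell=N^{o(1)}$ and $r$ decays polynomially. By Slepian's inequality, the maximum in each group exceeds $(1-\delta)u$ whp. Since $\theta\sim u^2$ and $\delta$ is arbitrary, \eqref{eq:rep} proves the claim.

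Under (S), fix $y>0$, put $u'=u-y/u$, and let $M$ count the indices $j\le N/(2\ell)$ with $\xi_j>u'$. Then $\Ee M\to e^y/2$. By \eqref{eq:log}--\eqref{eq:far}, for $d\ge2K+2$,
\[
 \varrho_d=\frac{r(d\ell)-w^2+O(\sigma_\ell^2/d)}{r(\ell)-w^2+O(\sigma_\ell^2)} .
\]
For a large fixed $d_0$ and $d\ge d_0$, \eqref{eq:log} and monotonicity give $1-\varrho_d\ge\frac12(1-r(d\ell)/r(\ell))$. The function $F$ is convex, and $F(\log\ell+n/20)=o(1/n)=o(r(\ell))$. Hence
\[
 1-\varrho_d\ge\frac{9\log d}n,\qquad d_0\le d\le N^{1/20}.
\]
Conditioning on the smaller of the two variables shows that, in this range,
\[
 \Pp(\xi_0>u',\,\xi_d>u')\le2\Pb(u')e^{-u'^2(1-\varrho_d)/4}\le2\Pb(u')d^{-4}.
\]
The lags $d\le N^{1/20}$ therefore contribute at most $C\Ee M$ to $\Var M$, with $C$ independent of $y$.

For $N^{1/20}<d\le N/(2\ell)$, we have $r(d\ell)-w^2\le s(n/20)\log(2N/(d\ell))$. Since $n^2s(n/20)\to0$, there is a sequence $\eta_N\to0$ such that
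\[
 u'^2\varrho_d^+\le\eta_N\log\frac{2N}{d\ell}.
\]
In particular $\varrho_d^+\to0$ uniformly. The normal comparison identity gives
\[
 \Pp(\xi_0>u',\,\xi_d>u')-\Pb(u')^2
 =\int_0^{\varrho_d}\frac{e^{-u'^2/(1+t)}}{2\pi\sqrt{1-t^2}}\,dt
 \le C\Pb(u')^2\,u'^2\varrho_d^+e^{u'^2\varrho_d^+}.
\]
The right side is at most $C\eta_N\Pb(u')^2(2N/(d\ell))^{1/2}$, so these lags contribute $o((\Ee M)^2)$. Chebyshev's inequality yields $\limsup_N\Pp(M<e^y/4)\le Ce^{-y}$. Since $\theta\to\infty$, \eqref{eq:rep} shows that for large $N$ every index counted by $M$ has the required property. Let $y\to\infty$.
\end{proof}

\subsection{Durations and ranks of the extreme episodes}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We first show that a near-maximal linear functional determines the path. Put
\[
 z_\psi(t)=\frac{d}{d\eta}\,g(\psi+\eta\ind_{(0,t]})\Big|_{\eta=0}.
\]
By \eqref{eq:cap} and Cauchy--Schwarz,
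\begin{equation}\label{eq:taylor}
 g(\psi\pm\eta\ind_{(0,t]})=g(\psi)\pm\eta z_\psi(t)+O(\eta^2),
\end{equation}
uniformly over $t\le K$ and over $\psi$ supported in $[0,K]$ with $1/K\le\bar\psi\le K$ and $Q(\psi)$ bounded. Apply Proposition~\ref{prop:linear}(ii), with error $\eta^2$, to the translates of $\psi\pm\eta\ind_{(0,t]}$. For small fixed $\eta$ and fixed coefficients of $\psi$, it follows that whp, for all $a\le N/\ell$ and all admissible endpoints of $\psi$,
\begin{equation}\label{eq:rigid}
 \langle\psi(\cdot-a),z\rangle\ge g(\psi)-\eta^2
 \quad\Longrightarrow\quad
 \sup_{t\le K}|z(a+t)-z(a)-z_\psi(t)|\le C\eta .
\end{equation}

\emph{The longest episodes.} By scaling, $\gamma_b:=\inf_{\cM_b}g$ equals $\sqrt{q_H}\,b^{H-1}-1$ if $H<1$, and $q_1-\log b$ if $H=1$. It is decreasing in $b$ and vanishes at
\[
 b_*=q_H^{1/(2-2H)}\quad(H<1),\qquad b_*=e^{q_1}\quad(H=1).
\]
By \eqref{eq:cap}, $b_*>0$.

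Let $b>b_*$ and choose $\psi\in\cM_b$ with $g(\psi)<0$. This $\psi$ is a positive combination of indicators $\ind_{(0,t]}$ with $t\le b$. An episode that starts at $a\ell\le N$ and lasts longer than $b\ell$ would give $\langle\psi(\cdot-a),z\rangle\ge0$. By Proposition~\ref{prop:linear}(ii), whp there is no such episode, complete or not.

Let $b<b_*$ and choose $\psi\in\cM_b$ with $g(\psi)\le\gamma_b+\eta^2$. For $t\le b$, homogeneity gives $g(\psi+\eta\ind_{(0,t]})\ge(1+\eta t)\gamma_b$. By \eqref{eq:taylor}, $z_\psi(t)\ge\gamma_bt-C\eta$, with $C$ independent of $\eta$. Proposition~\ref{prop:linear}(iii) and \eqref{eq:rigid} now supply a diverging number of integers $j\le N/(2\ell)$ such that
\[
 z(j+t)>z(j)\qquad\text{for }C'\eta/\gamma_b\le t\le b .
\]
Each such stretch lies within one episode. By the upper bound just proved, that episode is complete by time $N$ and contains only a bounded number of the stretches. Thus, for each fixed $k$, the $k$th longest duration divided by $\ell$ tends to $b_*$ in probability. Together with $v\sim\mu^2/(2n)$, this gives the stated asymptotics of $L_N^*$.

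\emph{The deepest episodes.} The function $g(\ind_{(0,t]})$ equals $t^H-t$ or $-t\log t$. It has a unique maximum $d_*>0$, attained at $t_*=H^{1/(1-H)}$ or $t_*=1/e$, respectively. By Proposition~\ref{prop:linear}(iii), the $k$ deepest episodes whp have depth at least $(d_*-\eta^2)h$.

Consider one of them, with start $a\ell$ and deepest point $(a+\hat t)\ell$. The number $\hat t$ is bounded above by the duration bound, and away from zero by Proposition~\ref{prop:linear}(i). Part (ii) gives $g(\ind_{(0,\hat t]})\ge d_*-2\eta^2$, so $\hat t\pto t_*$. Now \eqref{eq:rigid} applies with $\psi=\ind_{(0,\hat t]}$. Hence $z(a+\cdot)-z(a)$ converges in probability, uniformly on compact sets, to $z_*:=z_{\ind_{(0,t_*]}}$. A direct computation gives
\[
 \frac{z_*(xt_*)}{t_*}=\begin{cases}
 (1+x^{2H}-|x-1|^{2H})/(2H)-x,&H<1,\\
 x-x^2\log x+(x-1)^2\log|x-1|,&H=1.\end{cases}
\]
For $x>1$ the derivatives are $x^{2H-1}-(x-1)^{2H-1}-1$ and $2(x-1)\log(x-1)-2x\log x$. Both are negative, and $z_*$ tends to $-\infty$. So $z_*$ crosses zero exactly once after $t_*$, at $x_Ht_*$, with $x_H$ as in \eqref{eq:xH}. The episode ends at the first return to its initial level after its deepest point. Its duration divided by $\ell$ therefore tends to $x_Ht_*$, and $x_Ht_*/b_*=\rho_H$.

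\emph{The inequality $\rho_H<1$.} For $H=1$, we have $x_1<2$ because $2<4\log2$. Also $q_1\ge\log4-\frac32$, so $\rho_1<\sqrt e/2<1$.

Let $H<1$. For $t\le t_*$, Cauchy--Schwarz gives
\[
 z_*(t_*)-z_*(t)\le(t_*-t)^H-(t_*-t)\le d_*=z_*(t_*).
\]
Thus $z_*\ge0$ on $[0,x_Ht_*]$. Equivalently, $Q(\psi,\ind_{(0,1]})\ge H$ for all $\psi\in\cM_{x_H}$. By \eqref{eq:cap}, there is $\kappa\in(0,H)$ such that $Q(\psi)-\kappa\bar\psi^2$ is a nonnegative form on functions supported in $[0,x_H]$. Cauchy--Schwarz for this form gives $(Q(\psi)-\kappa)(1-\kappa)\ge(H-\kappa)^2$, or
\[
 Q(\psi)\ge H^2+\frac{\kappa(1-H)^2}{1-\kappa},\qquad\psi\in\cM_{x_H}.
\]
Taking the infimum yields $q_Hx_H^{2H-2}>H^2$, which is $\rho_H<1$. Since any fixed number of episodes have duration $(b_*+o_{\Pp}(1))\ell$, the duration rank of each of the $k$ deepest episodes tends to infinity.

\emph{The rank exponent.} Assume (P). For $0<b<b_*$, let $C_N(b)$ count the completed episodes longer than $b\ell$, and put $e(b)=(b/b_*)^{2-2H}$. Note that $\inf_{\cM_b}Q=1/e(b)$. It suffices to prove
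\begin{equation}\label{eq:count}
 n^{-1}\log C_N(b)\pto1-e(b),
\end{equation}
and then to take $b$ on either side of $\rho_Hb_*$.

For the upper bound, choose $\psi\in\cM_b$ with $Q(\psi)\le1/e(b)+\eta$. On the event \eqref{eq:round}, each counted episode gives a rounded translate with $\langle\tilde\psi,z\rangle\ge-\eta$, and each rounded translate arises from a bounded number of counted episodes. For a fine grid, this inequality forces $\xi_{\tilde\psi}\ge(\sqrt{e(b)}-O(\eta))u$, which has probability at most $N^{-e(b)+O(\eta)}$. Markov's inequality gives the upper bound in \eqref{eq:count}.

For the lower bound, take $\gamma\in(e(b),1)$ and cut $[0,N/2]$ into blocks of length $\lfloor N^\gamma\rfloor$. By regular variation of $V$, the scale $\ell$ for this shorter horizon is asymptotically $\gamma^{1/(2-2H)}$ times the present one. The walk restarted at the beginning of a block therefore has an episode longer than $b\ell$ in that block, whp. By stationarity and Markov's inequality, whp at least half of the blocks have one. Each of these lies within an episode of the full walk, and whp every such episode is complete and meets at most two blocks. Hence $C_N(b)\ge cN^{1-\gamma}$ whp, which proves \eqref{eq:count}.
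\end{proof}

\section{Proofs at and above the threshold}\label{sec:strong}

Assume (S), and again put $n=\log N$. We prove the conclusions of Theorem~\ref{thm:strong} along any sequence of horizons satisfying
\begin{equation}\label{eq:good}
 \liminf n^2s(n)>0,\qquad
 s(\lambda n)=O(s(2n))\quad\text{for each }\lambda\in(0,1).
\end{equation}
Such a sequence exists when \eqref{B} fails. Indeed, by Lemma~\ref{lem:cov} there are $x_i\to\infty$ with $x_i^2s(x_i)\ge c>0$. Let $y_i$ maximize $x^3s(x)$ on $[x_0,x_i]$, where $x_0$ is a fixed large number. Then $y_i\to\infty$, $y_i^2s(y_i)\ge c$, and $s(x)\le(y_i/x)^3s(y_i)$ for $x_0\le x\le y_i$. So $N=\lfloor e^{y_i/2}\rfloor$ satisfies \eqref{eq:good}. If $s$ is regularly varying and $\liminf r(j)\log j>0$, then \eqref{eq:good} holds along all integers by Karamata's theorem.

Use \eqref{eq:mode} with $N'=N$, so that $w^2=F(n)\to0$. Put $\sigma^2=s(n)$ and $W=\lceil w/\sigma\rceil$. Since $F(n)\ge ns(2n)$, condition \eqref{eq:good} gives
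\begin{equation}\label{eq:sizes}
 c\sqrt n\le W=o(1/\sigma),\qquad 1/\sigma=O(n).
\end{equation}

\subsection{Flat blocks}
A \emph{block} is a dyadic integer interval $((i-1)2^k,i2^k]$ contained in $[1,N]$. Given a constant $K$ and a real number $m$, call a block $B$ of length $\ell$ \emph{$m$-flat} if
\begin{equation}\label{eq:flat}
 \begin{aligned}
 \sum_{j\in I}(Y_j-m)&\le K\sigma\ell&&\text{for every interval }I\subset[1,N],\\
 \sum_{j\in I}(Y_j-m)&\ge-K\sigma\ell&&\text{for every interval }I\subset B .
 \end{aligned}
\end{equation}
The first line bounds every drawdown in the record at drift $m$. The second says that the walk makes little progress on $B$.

\begin{lemma}\label{lem:flat}
There are constants $K,\lambda>0$ and sets $\cK_N$ of integers $k$ with $\lambda n\le k\log2\le n$ such that, for large $N$,
\[
 \sum_{k\in\cK_N}\int_{\mu-Kw}^{\mu+Kw}
 \Pp(\text{some block of length $2^k$ is $m$-flat})\,dm\ge\frac w4 .
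\]
\end{lemma}
\begin{proof}
Let $A_k$ be the largest average of $Y$ over a block of length $2^k$. It is nonincreasing in $k$. Define
\[
 a(x)=\sqrt{2(n-x)(F(x)-F(n))}.
\]
Since $xs(x)$ is nonincreasing, $a(\lambda n)^2\ge2(1-\lambda)n^2\sigma^2\log(1/\lambda)$. This exceeds $\mu^2$ for a small fixed $\lambda$. On $[\lambda n/2,n)$ we have $s(x)\asymp\sigma^2$, so
\[
 a(x)\asymp\sigma(n-x),\qquad a'(x)=O(\sigma).
\]
Choose $x_*\in(\lambda n,n)$ with $a(x_*)=\mu$. Then $n-x_*\asymp1/\sigma$. Put $k_0=\lfloor x_*/\log2\rfloor$. We claim that
\begin{equation}\label{eq:mean}
 \Ee A_k=\mu+O(w),\qquad\Var A_k=O(w^2),\qquad k_0\le k\le k_0+2W .
\end{equation}

Write $\ell=2^k$ and $x=\log\ell$. By \eqref{eq:sizes}, $n-x\asymp1/\sigma$ and $a(x)=\mu+O(w)$. A block average has variance $F(x)-F(n)+O(\sigma^2)$, which is $O(n\sigma^2)=O(w^2)$. The Gaussian Poincar\'e inequality gives the variance bound. There are at most $e^{n-x}$ blocks, so the usual bound on a Gaussian maximum gives $\Ee A_k\le a(x)+O(\sigma)$.

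For the lower bound, number the blocks from zero and keep those with numbers
\[
 \sum_{i=1}^J\omega_i(i+1)2^i,\qquad\omega\in\{0,1\}^J,
\]
where $J$ is as large as possible. The largest number is $J2^{J+1}$, so $J\log2=n-x-O(\log n)$. If $i$ is the highest coordinate in which $\omega$ and $\omega'$ differ, the block numbers differ by at least $2^{i+1}$. The difference of the two block averages then has variance at least
\[
 2\bigl(r(\ell)-r(2^i\ell)\bigr)\ge2i\bar s\log2,\qquad
 \bar s=\frac{F(x)-F(n)}{n-x},
\]
by the monotonicity of $r$ and the convexity of $F$. The right side is the corresponding variance for a binary Gaussian branching random walk of depth $J$ with step variance $\bar s\log2$.

With unit step variance, the expected maximum of that branching random walk is $J\sqrt{2\log2}-O(\log J)$; see~\cite{AR}. The Sudakov--Fernique inequality therefore gives
\[
 \Ee A_k\ge\sqrt{2\bar s}\,(n-x)-O(\sigma\log n)=a(x)-O(\sigma\log n).
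\]
Since $\sigma\log n=o(w)$, this proves \eqref{eq:mean}.

Let $\cK_N=\{k_0+W+1,\ldots,k_0+2W\}$, and put
\[
 \Delta_k=\sum_{j<k}2^{j-k}(A_j-A_k)\le\sum_{i<k}2^{i+1-k}(A_i-A_{i+1}).
\]
Summation over $k$ gives
\[
 \sum_{k\in\cK_N}\Delta_k\le2(A_{k_0}-A_{k_0+2W})+2^{-W}(A_0-A_{k_0}).
\]
Since $\Ee A_0=O(\sqrt n)$, the expectation of this sum is $O(w)$ by \eqref{eq:sizes} and \eqref{eq:mean}. By the Markov and Chebyshev inequalities, there is $K_1$ such that the following holds with probability at least $1/2$: every $k\in\cK_N$ has $|A_k-\mu|\le K_1w$, and at least $W/2$ of them have $\Delta_k\le K_1\sigma$.

Fix such a $k$, put $\ell=2^k$, and let $m\in[A_k,A_k+\sigma]$. Any interval in $[1,N]$ is a disjoint union of blocks of length $\ell$ and at most two blocks of each smaller length. The sum of $Y_j-m$ over it is therefore at most $2\ell\Delta_k\le2K_1\sigma\ell$. The block attaining $A_k$ has sum at least $-\sigma\ell$, so each of its subintervals has sum at least $-(4K_1+1)\sigma\ell$. This block is $m$-flat with $K=4K_1+1$. The sum in the lemma is thus at least $\frac12\cdot\frac W2\cdot\sigma\ge w/4$.
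\end{proof}

\subsection{Prescribing the dominant episodes}
We will shift $Y$ by its covariance with a linear functional supported in a flat block. Flatness bounds that functional, and hence the cost of the shift. The next lemma shows that such shifts can approximate any local shape. Write $U\psi(t)=-\int\psi(y)\log|t-y|\,dy$.

\begin{lemma}\label{lem:dense}
For every continuous $f$ with compact support and every $\eta>0$, there is a compactly supported step function $\psi$ with dyadic rational endpoints such that $\bar\psi=0$ and $\sup_{\mathbb R}|U\psi-f|\le\eta$.
\end{lemma}
\begin{proof}
Let $\psi_0=2\ind_{(-1,1]}-\ind_{(-2,2]}$. Its potential $U_0=U\psi_0$ is even, continuous and $O(t^{-2})$, and $U_0(0)=4\log2$. For dyadic rationals $a$ and $b>0$, the function $U_0((t-a)/b)$ is the potential of an admissible step function.

Suppose that a finite signed measure $\nu$ annihilates all these functions. By continuity it does so for all real $a$ and $b>0$, so $\hat\nu(\xi)\hat U_0(b\xi)=0$ for all $\xi$ and $b$. Hence $\hat\nu$ vanishes off the origin, and $\nu=0$. By the Hahn--Banach theorem, the span of these functions is dense in $C_0(\mathbb R)$.
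\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $\mathcal T(m)$ be the event that the walk with increments $Y_j-m$ has the property in question, either $R_N=1$ or $L_{I_N}/L_N^*\in J$.

\emph{A target shape.} Choose a function $\Gamma$ on $\mathbb R$ with $\Gamma'=f-1$, where $f$ is continuous with compact support, as follows. For the property $R_N=1$, let $\Gamma$ have exactly one excursion above its running minimum, of length one. For the other property, let it have exactly two, on disjoint closed intervals of lengths one and $\alpha\in J$, the shorter excursion being strictly higher. In both cases let $\Gamma$ be strictly decreasing off these intervals. Choose $T_0$ so that $(-T_0,T_0)$ contains the closed excursion intervals and the support of $f$.

Consider a path $z$ on a lattice of mesh at most $\eta$, defined on a time interval containing $[-T_0,T_0]$. Suppose that, for lattice points $a<b$,
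\begin{equation}\label{eq:shape}
 \begin{aligned}
 z(b)-z(a)&\le\Gamma(b)-\Gamma(a)+\eta(1+b-a)&&\text{always},\\
 z(b)-z(a)&\ge\Gamma(b)-\Gamma(a)-\eta(1+b-a)&&\text{if }a,b\in[-T_0,T_0].
 \end{aligned}
\end{equation}
Since $\Gamma(b)-\Gamma(a)\le C-(b-a)$, the inequality $z(b)\ge z(a)$ forces $b-a$ to be bounded. As $\eta\to0$, the drawdown process of $z$ therefore converges uniformly to that of $\Gamma$. In particular, each excursion interval of $\Gamma$, shortened by $o(1)$, lies in one episode of $z$.

Conversely, if $z\ge z(a)$ on $[a,b]$, then $\Gamma\ge\Gamma(a)-o(1)$ there. Off the closed excursion intervals, $\Gamma$ is at a strict new minimum. So either $b-a=o(1)$, or $[a,b]$ lies within distance $o(1)$ of a single excursion interval. Each excursion of $\Gamma$ is thus matched by a completed episode with nearly the same endpoints and depth, and all other episodes have duration and depth $o(1)$.

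We now fix $\eta$ so small that \eqref{eq:shape} implies the required property. We also require that it make the longest episode unique, contained in $(-T_0,T_0)$, and of duration between $1/2$ and $2$.

\emph{A shift of bounded cost.} Take $\psi$ from Lemma~\ref{lem:dense} with error $\eta/4$. Let $T\ge T_0$ be a power of two such that $\psi$ is supported in $(-T,T)$. Let $B$ be a block of length $\ell=2^k$ with $k\in\cK_N$. Write $B=(j_0-\ell/2,j_0+\ell/2]$ and put
\[
 l=\frac{\ell}{2T},\qquad t_j=\frac{j-j_0}l,\qquad
 \Lambda_B=\frac1{\sigma_ll}\sum_j\psi(t_j)Y_j .
\]
By \eqref{eq:good}, $\sigma_l\asymp\sigma$. For large $N$ we have $\sum_j\psi(t_j)=0$ exactly, because the endpoints of $\psi$ are dyadic. Consequently,
\begin{equation}\label{eq:push}
 \Cov(Y_i,\Lambda_B)=\frac1{\sigma_ll}\sum_j\psi(t_j)\bigl(r(i-j)-r(l)\bigr)
 =\sigma_l\bigl(U\psi(t_i)+o(1)\bigr),
\end{equation}
uniformly in $i\le N$ and in $B$. For bounded $t_i$, this follows from \eqref{eq:log} and \eqref{eq:near}. For large $|t_i|$, both the covariance and $\sigma_lU\psi(t_i)$ are $O(\sigma_l/|t_i|)$, by \eqref{eq:far} and $\bar\psi=0$. In particular $\Var\Lambda_B=O(1)$. If $B$ is $m$-flat, then $|\Lambda_B|\le C$, since we may replace $Y_j$ by $Y_j-m$ in its definition and apply \eqref{eq:flat}.

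For a constant $A>0$, put
\[
 \tilde Y_i=Y_i+A\Cov(Y_i,\Lambda_B),\qquad m'=m+A\sigma_l .
\]
By \eqref{eq:push}, for large $N$,
\[
 \tilde Y_i-m'=(Y_i-m)+A\sigma_l\bigl(f(t_i)-1+e_i\bigr),\qquad|e_i|\le\eta/2 .
\]
Measure time from $j_0$ in units of $l$, and space in units of $A\sigma_ll$. In these units the bound $K\sigma\ell$ of \eqref{eq:flat} becomes $2TK\sigma/(A\sigma_l)$, which is at most $\eta/2$ for a large fixed $A$. If $B$ is $m$-flat, the partial sums of $\tilde Y_i-m'$ therefore satisfy \eqref{eq:shape}.

Let $E_B(m')$ be the set of sequences $Y$ for which $\mathcal T(m')$ holds and the walk with increments $Y_j-m'$ has a unique longest episode, contained in $B$ and of duration in $[l/2,2l]$. We have shown that $\tilde Y\in E_B(m')$ whenever $B$ is $m$-flat. The Cameron--Martin formula gives
\begin{equation}\label{eq:CM}
 \Pp\bigl(Y\in E_B(m')\bigr)
 =\Ee\Bigl[e^{-A\Lambda_B-\frac12A^2\Var\Lambda_B};\ \tilde Y\in E_B(m')\Bigr]
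 \ge c\,\Pp(B\text{ is $m$-flat}),
\end{equation}
with $c>0$ independent of $N$, $B$ and $m$.

\emph{Summation over blocks and drifts.} For fixed $m'$, at most three of the events $E_B(m')$ can occur together. Indeed, the longest duration leaves at most three choices of $k$, and the position of the longest episode then determines $B$. Summing \eqref{eq:CM} gives
\[
 3\,\Pp(\mathcal T(m'))\ge c\sum_{k\in\cK_N}
 \Pp\bigl(\text{some block of length $2^k$ is $(m'-A\sigma_l)$-flat}\bigr),
\]
where $l=2^k/(2T)$ in each term. Since $A\sigma_l=o(w)$, Lemma~\ref{lem:flat} yields
\[
 \int_{\mu-(K+1)w}^{\mu+(K+1)w}\Pp(\mathcal T(m'))\,dm'\ge\frac{cw}{12}.
\]
In \eqref{eq:mode}, the drift $\mu+w\zeta$ is independent of $Y$ and has density at least $c'/w$ on this interval. The required property therefore holds for the original returns with probability at least $cc'/12$, for all large $N$ in the sequence \eqref{eq:good}.
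\end{proof}

\section{Conclusion}

For Gaussian returns in classes (P) and (S), the deepest and longest drawdowns separate exactly when Berman's condition holds. In that regime the extreme episodes have deterministic relative durations, and memory affects their ratio only through the Hurst index. Once the condition fails, ordinary fluctuations within one block can be as large as the maximum drawdown. Along the horizons of Theorem~\ref{thm:strong}, agreement and disagreement then both have probability bounded below.

We have not shown that the coincidence probability converges in the second regime. Identifying its limit, if there is one, appears to require the extremal process of a logarithmically correlated field with scale-dependent variance.

\end{document}
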